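\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Specializations for arbitrary PCF rational functions]{Specializations of Iterated Galois Groups of Arbitrary PCF Rational Functions}
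\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 37P05; Secondary: 11G50, 11S15, 12E25}
\keywords{arboreal representation, Hilbert irreducibility, wild ramification}

\begin{abstract}
For a post-critically finite (PCF) map over a number field whose monodromy group is a $p$-group, Benedetto, Ghioca, Juul, and Tucker showed that one finite level decides whether a specialized iterated Galois group equals the generic one. We prove, for every PCF map, that this criterion holds for all but $O(B^\eps)$ base points of height at most $B$, and that it holds for all base points under the $abc$ conjecture. Unconditionally, a level of order $\log\log B$ suffices for every base point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and setting}
The following notation is in force in all sections.

\begin{itemize}
\item $k$ is a number field;
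\item $f\in k(x)$ is a rational function of degree $d\ge2$ that is \emph{post-critically finite} (PCF), meaning that the set
\[P=\{f^n(c): n\ge1,\ c\text{ a critical point of }f\}\]
is finite;
\item $K_n=k(f^{-n}(t))$ with $t$ transcendental, and $K_\infty=\bigcup_n K_n$;
\item $k_n=\kbar\cap K_n$ and $G_n=\Gal(K_n/k(t))$ for $n\le\infty$;
\item $\Gamma=\Gal(K_\infty/k_\infty(t))$ is the geometric part of $G_\infty$;
\item $\alpha$ is a point of $\PP^1(k)\smallsetminus P$;
\item $K_{\alpha,n}=k(f^{-n}(\alpha))$, $G_{\alpha,n}=\Gal(K_{\alpha,n}/k)$, and $G_{\alpha,\infty}=\varprojlim G_{\alpha,n}$;
\item $h$ is the absolute logarithmic height, and $\hat h=h+O(1)$ is the canonical height of $f$;
\item $\cN(S,B)$ is the number of $\alpha\in S$ with $[k:\QQ]\,h(\alpha)\le\log B$, so that $\cN(\PP^1(k),B)\asymp B^2$.
\end{itemize}

We identify $G_{\alpha,\infty}$ with a decomposition subgroup of $G_\infty$ above $t=\alpha$, and we put
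\[E_m=\{\alpha\in\PP^1(k)\smallsetminus P:\ G_{\alpha,m}=G_m\ \text{ but }\ G_{\alpha,\infty}\ne G_\infty\}.\]
These sets decrease with $m$ and have empty intersection. The set $E_0$ consists of all $\alpha$ with $G_{\alpha,\infty}\neq G_\infty$.

\subsection{Overview of the problem}
Hilbert's irreducibility theorem gives $G_{\alpha,m}=G_m$ outside a thin set, but that set depends on $m$. One would like a single level to govern the whole tower.

\begin{question}\label{q}
Is there an $m$ such that $G_{\alpha,m}=G_m$ implies $G_{\alpha,\infty}=G_\infty$? In other words, is some $E_m$ empty?
\end{question}

The main theorem of Benedetto, Ghioca, Juul, and Tucker \cite[Theorem~1.3]{BGJT} says that the answer is yes when $\Gal(K_1/k_1(t))$ is a $p$-group. Explicit levels are known for $x^{p^n}+c$ \cite{BGJT} and for some individual maps \cite{ABCCF,EGKNU}. The proof in \cite{BGJT} rests on the openness of a Frattini subgroup. Adams and Hyde \cite{AH} point out that it is unclear how to adapt it even to $x^d+c$ with $d$ not a prime power, and Proposition~\ref{notopen} below shows that the Frattini subgroup is not open in that case if $c\ne0$.

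For other monodromy groups, the results we know of impose local conditions on $\alpha$. They give infinitely many $\alpha$ with $G_{\alpha,\infty}=G_\infty$ for certain Belyi maps \cite{BFHJY,BEK}, and infinitely many $\alpha$ with $G_{\alpha,\infty}$ large for many PCF polynomials with nonsolvable monodromy \cite{KNR}. For some families of non-PCF quadratic polynomials, Hindes \cite{Hin} deduced a finite level criterion from Vojta's conjecture.

Our main result makes no assumption on the monodromy of $f$.

\begin{thm}\label{main}
Let $f$ be any PCF rational function over a number field $k$.
\begin{enumerate}
\item[(a)] There is an integer $m$ such that $\cN(E_m,B)=O_\eps(B^\eps)$ for every $\eps>0$.
\item[(b)] If the $abc$ conjecture holds for $k$, or if $\Gamma$ is virtually pronilpotent, then there is an integer $m$ such that $E_m$ is empty.
\end{enumerate}
\end{thm}

The second case of (b) is a small extension of the Frattini argument. It contains the theorem of \cite{BGJT}, whose hypothesis makes $\Gamma$ a pro-$p$ group. Part (a) says that $G_{\alpha,\infty}=G_\infty$ outside the union of a thin set and a set of subpolynomial growth. This determines the order of magnitude of the number of exceptions.

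\begin{cor}\label{count}
Let $e$ be the least degree of a rational function field $k(y)$ with $k(t)\subsetneq k(y)\subseteq K_\infty$, so that $2\le e\le d$. Then
\[\cN\big(\{\alpha: G_{\alpha,\infty}\ne G_\infty\},B\big)\asymp B^{2/e}.\]
\end{cor}

We also obtain an unconditional criterion with no exceptions, at a level that grows very slowly with $\alpha$. It is analogous to the Masser--W\"ustholz bound \cite{MW} for division fields of elliptic curves.

\begin{thm}\label{level}
There is a constant $C=C(f,k)$ such that $G_{\alpha,\infty}=G_\infty$ whenever $G_{\alpha,n}=G_n$ for some $n\ge C\log(2+h(\alpha))$.
\end{thm}

Theorem~\ref{main} will be deduced from the following description of the points that the fixed level might miss.

\begin{thm}\label{small}
There is an integer $m$ such that, for every $j\ge1$ and $\eps>0$, all but finitely many $\alpha\in E_m$ satisfy
\[\log|\disc K_{\alpha,j}|\le\eps\, h(\alpha).\]
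\end{thm}

We do not settle Question~\ref{q} unconditionally; Section~\ref{further} says what is missing.

\subsection{Strategy of proof}
In Section~\ref{groups} we show that if $\alpha\in E_n$ with $n$ large, then for some large $s$ a point $\beta\in f^{-s}(\alpha)$ of degree $d^s$ lifts to a $k(\beta)$-point of a cover $X\to\PP^1$. Here $X$ belongs to a finite list of covers, whose degrees we may take as large as we please. The argument uses Levin's theorem on symmetries of Julia sets, along with commutator arguments familiar from branch groups \cite{Gri} and subdirect products \cite{BHMS}.

In Section~\ref{wild} we find a place at which many iterated preimages $\beta$ are highly ramified, with $\dd\beta$ nearly generating the module of differentials. Measuring ramification in this way goes back to Fontaine \cite{Fon}; see \cite{HJ} for earlier work on higher ramification in iterated extensions. In Section~\ref{prooflevel} we deduce that many conjugates of the lift of $\beta$ lie in a small part of the Berkovich curve of $X$. Equidistribution then prevents $\hat h(\beta)$ from being too small, and Theorem~\ref{level} follows.

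In Section~\ref{proofmain} we use functions on $X$ to span $k(\beta)$ by a vector of small height. This bounds the discriminant of $k(\beta)$ and yields Theorems~\ref{small} and~\ref{main}.

\section{Subgroups of the generic Galois group}\label{groups}

Write $G=G_\infty$, $G(n)=\Gal(K_\infty/K_n)$, and $\Gamma(n)=\Gamma\cap G(n)$. All subgroups are closed. The group $\Gamma$ is topologically finitely generated, since $\kbar K_\infty/\kbar(t)$ is unramified outside $P$. Every finite simple subquotient of $G$ is a subquotient of the symmetric group $\mathfrak S_d$.

\subsection{Full subgroups}

\begin{defin}
A subgroup $H\subseteq G$ is \emph{$m$-full} if $H\Gamma=HG(m)=G$.
\end{defin}

Since $\alpha$ is rational, we always have $G_{\alpha,\infty}\Gamma=G$. Thus $\alpha\in E_m$ exactly when $G_{\alpha,\infty}$ is proper and $m$-full.

\begin{lemma}\label{index}
For each $D$, the group $G$ has only finitely many subgroups of index at most $D$. Hence, for $m$ large, every proper subgroup $H$ with $HG(m)=G$ has index greater than $D$.
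\end{lemma}
\begin{proof}
By finite generation of $\Gamma$, there is an $n$ such that every $M$ of index at most $D$ contains $\Gamma(n)$. The group $G(n)/\Gamma(n)$ is open in $\Gal(k_\infty/k)$, which has finitely many open subgroups of each index by \cite[Theorem~2.5]{BGJT}. So there are finitely many possibilities for the open subgroup $M\cap G(n)$, and therefore for $M$. For $m$ large they all contain $G(m)$.
\end{proof}

The next lemma is the Frattini argument of \cite{BGJT}, in the form we need.

\begin{lemma}\label{frattini}
Let $N\subseteq\Gamma$ be normal in $G$, with $\Gamma/N$ virtually pronilpotent. For $m$ large, every $m$-full subgroup $H$ satisfies $HN=G$.
\end{lemma}
\begin{proof}
Choose $n$ so that $U=\Gamma(n)N/N$ is pronilpotent. It is finitely generated and involves finitely many primes, so its Frattini subgroup $\Phi(U)$ is open in $\Gamma/N$. As $U$ is normal in $G/N$, we have $\Phi(U)\subseteq\Phi(G/N)$. A maximal subgroup $M\supseteq HN$ would therefore have index $[\Gamma:M\cap\Gamma]\le[\Gamma/N:\Phi(U)]$. For $m$ large this contradicts Lemma~\ref{index}.
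\end{proof}

Taking $N=1$, we see that some $E_m$ is empty if $\Gamma$ is virtually pronilpotent. Theorems~\ref{main}, \ref{level}, and~\ref{small} all follow in that case. This covers the \emph{special} maps, those whose orbifold is parabolic: the conjugates of $x^{\pm d}$, of Chebyshev polynomials up to sign, and of Latt\`es maps \cite{DH}. Indeed, their orbifold fundamental groups are virtually abelian, and hence so is $\Gamma$.

\emph{Until the end of Section~\ref{mainproofs} we assume that $f$ is not special.} Its orbifold is then hyperbolic. We may therefore fix $j_1$ such that the ramification indices $e_b$ of $K_{j_1}/k(t)$ satisfy
\begin{equation}\label{chi}
\chi:=\sum_{b\in P}\Big(1-\frac1{e_b}\Big)-2>0.
\end{equation}

\subsection{Independence of subtrees}
The vertices at level $n$ of the preimage tree are the elements $u\in K_\infty$ with $f^n(u)=t$. Let $K^u$ be the field generated over $k$ by $u$ and its iterated preimages, and put
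\[S_u=\Gal(K_\infty/k(u)),\qquad Q_u=\Gal(K_\infty/K^u).\]
The $k$-isomorphism $t\mapsto u$ extends to an isomorphism $K_\infty\to K^u$, which preserves $k_\infty$. It gives a surjection $\phi_u:S_u\to G$, well defined up to conjugacy, with kernel $Q_u$ and with $\phi_u^{-1}(\Gamma)=S_u\cap\Gamma$. The \emph{section} of a subgroup $H$ at $u$ is
\[H|_u=\phi_u(H\cap S_u).\]
Up to conjugacy, the sections of $H|_u$ are the sections of $H$ at the descendants of $u$.

For $u\ne t$, let $R_u$ be the intersection of the $Q_w$ over all $w\neq u$ on the level of $u$. It is normal in $S_u$ and meets $Q_u$ trivially, so it commutes with $Q_u$. The groups $R_u$ on a given level generate their direct product.

\begin{lemma}\label{section}
For $m$ large, if $H$ is $(m+1)$-full and $u$ has level $1$, then $H|_u$ is $m$-full.
\end{lemma}
\begin{proof}
We have $S_u=(H\cap S_u)G(m+1)$ and $\phi_u(G(m+1))\subseteq G(m)$, so $H|_uG(m)=G$. Since $H\Gamma=G$ and $[H:H\cap S_u]\le d$, the subgroup $H|_u\Gamma$ has index at most $d$. It equals $G$ by Lemma~\ref{index}.
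\end{proof}

Fix an embedding $\kbar\subseteq\CC$, and let $J$ and $\mu_\CC$ be the complex Julia set and equilibrium measure of $f$. Let $B$ be a disk centered on $J$. Consider a normal family of meromorphic functions $\varphi$ on $B$, without constant limits, each satisfying $\varphi^{-1}(J)=J\cap B$ and $\varphi^*\mu_\CC=\mu_\CC$. Since $f$ is not special, Levin's theorem \cite[Theorem~1]{Lev} says that any such family is finite. The next proof applies this in a manner similar to \cite{DFG}.

\begin{lemma}\label{levin}
Fix $C>0$. Among the irreducible components $Z$ of all the curves $f^n(x)=f^n(y)$, only finitely many have geometric genus at most $Ce$, where $(e,e)$ is the bidegree of $Z$.
\end{lemma}
\begin{proof}
Fix three disjoint closed disks $A_1,A_2,A_3$ of positive $\mu_\CC$-measure. Fix also finitely many disjoint disks centered on $J$, at least $8C+8$ in number, each of smaller measure than every $A_i$.

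Suppose $Z$ has genus at most $Ce$. On its normalization, $x$ has total ramification at most $(2C+2)e$, and so at most $e/4$ above one of our disks $B$. The components of $x^{-1}(B)$ of degree at least $2$ then account for at most $e/2$ sheets. Hence $Z$ contains the graph of a meromorphic function $\varphi$ on $B$. From $f^n\circ\varphi=f^n$ we get $\varphi^{-1}(J)=J\cap B$ and $\varphi^*\mu_\CC=\mu_\CC$.

Since $\mu_\CC(\varphi(B))\le\mu_\CC(B)$, the function $\varphi$ omits a point of each $A_i$. By the Montel--Carath\'eodory theorem, the functions on $B$ arising in this way form a normal family. If a sequence of them converged to a constant, the measures $\varphi^*\mu_\CC$ would tend to $0$, because $\mu_\CC$ has continuous local potentials. This is impossible, so the family is finite. Each $\varphi$ determines $Z$.
\end{proof}

\begin{lemma}\label{pairs}
There is a $j_0$ such that $Q_w|_u$ is open in $\Gamma$ whenever $u$ and $w$ lie on the same level and $f^{j_0}(u)\neq f^{j_0}(w)$.
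\end{lemma}
\begin{proof}
Choose $j_0$ so that $f^{j_0}(x)=f^{j_0}(y)$ contains the finitely many curves of Lemma~\ref{levin} for $C=|P|+1$. Let $L=\kbar(u,w)$, which has the same degree $e$ over $\kbar(u)$ and over $\kbar(w)$. Its genus satisfies $g(L)>|P|e+1$. By Galois theory, it suffices to show that $LK^u\cap LK^w$ is finite over $L$.

Let $L'$ be a subextension of finite degree $q$. Put $Y_u=L'\cap\kbar K^u$, and define $Y_w$ likewise. Since $\kbar K^u/\kbar(u)$ is Galois, $L'=LY_u=Y_u(w)$. Thus $[L':Y_u]\le e$, similarly $[L':Y_w]\le e$, and $L'=Y_uY_w$. The extension $Y_u/\kbar(u)$ is unramified outside $P$, so $[L':Y_u]\,g(Y_u)\le|P|qe/2$, and the same holds for $Y_w$. The Riemann--Hurwitz formula and Castelnuovo's inequality \cite[Theorem~3.11.3]{Sti} give
\[q\big(g(L)-1\big)\le g(L')\le|P|qe+e^2.\]
Hence $q\le e^2$.
\end{proof}

\begin{lemma}\label{branch}
\leavevmode
\begin{enumerate}
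\item[(a)] If $N$ is a nontrivial normal subgroup of $\Gamma$, then some section of $N$ is open in $\Gamma$, and $\Gamma/N$ is virtually nilpotent.
\item[(b)] The group $\Gamma$ is not virtually nilpotent.
\item[(c)] For every vertex $u\ne t$, the group $R_u$ is nontrivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $1\ne\sigma\in N$, and choose $u$ so that $u$ and $w=\sigma u$ satisfy the hypothesis of Lemma~\ref{pairs}. For $\tau\in Q_w\cap S_u$ we have $\sigma^{-1}\tau^{-1}\sigma\in Q_u$. So $\sigma^{-1}\tau^{-1}\sigma\tau\in N$ has the same image under $\phi_u$ as $\tau$, and $N|_u\supseteq Q_w|_u$ is open.

Let $n$ be the level of $u$. By transitivity, $NQ_{u'}$ is open in $\Gamma$ for every $u'$ of level $n$. Hence so is $U=\bigcap_{u'}N(Q_{u'}\cap\Gamma(n))$. The $d^n$ groups $Q_{u'}\cap\Gamma(n)$ are normal in $\Gamma(n)$ and have trivial intersection, so an iterated commutator with one entry from each is trivial. Every $d^n$-fold commutator in $U$ therefore lies in $N$.

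(b) Otherwise $\Gamma$ is virtually a finite product of compact $p$-adic Lie groups, for various $p$, and we may speak of total dimension. Take $w$ as in Lemma~\ref{pairs}. Then $Q_w$ is infinite, so it has positive dimension. This contradicts $(S_w\cap\Gamma)/Q_w\cong\Gamma$.

(c) Choose $u'$ with $f^{j_0}(u')=u$, of level $n$ say. Let $w$ range over the vertices of level $n$ that are not descendants of $u$. By Lemma~\ref{pairs}, the groups $\phi_{u'}(Q_w\cap\Gamma(n))$ contain a common open subgroup of $\Gamma$, which is not nilpotent by (b). So some iterated commutator with one entry from each $Q_w\cap\Gamma(n)$ is nontrivial. It lies in all these $Q_w$, and hence in $R_u$.
\end{proof}

\subsection{Sections of proper subgroups}

\begin{prop}\label{descent}
For $m$ large, if $H$ is proper and $m$-full and $u$ has level $1$, then $H|_u$ is proper.
\end{prop}
\begin{proof}
Let $u$ range over level $1$. Let $R'_u$ be the intersection of the maximal open normal subgroups of $R_u$, and put $R=\prod R_u$ and $R'=\prod R_u'$. Both are normal in $G$. If $R'$ were trivial, then $R$ would lie in the variety of groups generated by $\mathfrak S_d$. By Lemma~\ref{branch}(a) and (c), so would an open subgroup of $\Gamma$. But finitely generated groups in this variety are finite. Thus $R'\ne1$. For $m$ large, Lemmas~\ref{branch}(a) and~\ref{frattini} now give $HR'=G$, and so
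\begin{equation}\label{RR}
(H\cap R)R'=R.
\end{equation}

Suppose that $H|_u=G$ for one $u$, and hence for all $u$. The projection of $H\cap R$ to $R_u$ is normalized by $(H\cap S_u)Q_u=S_u$. By \eqref{RR} it lies in no maximal open normal subgroup of $R_u$, so it is all of $R_u$.

We now add the factors of $R$ one at a time. Suppose that $H\cap R$ maps onto a partial product $A$ but not onto $A\times R_u$. By Goursat's lemma, its image lies in a fiber product of $A$ and $R_u$ over a finite simple group. Each factor of $R$ maps onto that group or maps trivially, so the fiber product contains the image of $R'$. This contradicts \eqref{RR}. Hence $H\supseteq R$, and $H=HR'=G$.
\end{proof}

\begin{prop}\label{locate}
The following holds for all large $m$. If $n\ge m$ and $H$ is proper and $n$-full, then there is a vertex $u$ of some level $s\ge n-m$ such that $H$ is transitive on level $s$ and $H|_uG(m+1)$ is proper and $m$-full.
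\end{prop}
\begin{proof}
Suppose first that every section of $H$ maps onto $G_{m+1}$. Let $M\supseteq H$ be proper and open. By Lemma~\ref{section} and Proposition~\ref{descent}, all sections of $M$ are proper and $(m+1)$-full. Replace $M$ by a section of least index. Then for every $w$,
\[[G:M]\le[G:M|_w]=[S_w:(M\cap S_w)Q_w]\le[S_w:M\cap S_w]\le[G:M],\]
which forces $Q_w\subseteq M$. For a fixed pair $u,w$ as in Lemma~\ref{pairs}, we obtain $[G:M|_u]\le[\Gamma:Q_w|_u]$. For $m$ large this contradicts Lemma~\ref{index}.

So there is a vertex $u$, of least level $s$, for which $H|_u$ does not map onto $G_{m+1}$. A section at level $i\le n$ maps onto $G_{n-i}$, so $s\ge n-m$. By Lemma~\ref{section}, the sections at levels less than $s$ are $(m+1)$-full and $H|_u$ is $m$-full. In particular the former are transitive on level $1$, so $H$ is transitive on level $s$.
\end{proof}

\begin{prop}\label{fixed}
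Let $j\ge1$ and $\eps>0$. For $m$ large and every proper open $m$-full subgroup $M$, each $\sigma\in G\smallsetminus G(j)$ fixes at most $\eps[G:M]$ points of $G/M$.
\end{prop}
\begin{proof}
Take $m\ge j$, and choose $u$ of level $j$ with $w=\sigma u\ne u$. The group $S_u$ is transitive on $G/M$, so the set $Y$ of $Q_u$-orbits in $G/M$ is identified with $G/M|_u$. For $m$ large, $M|_u$ is proper and $(m-j)$-full by Lemma~\ref{section} and Proposition~\ref{descent}. Thus $|Y|\ge1/\eps$ by Lemma~\ref{index}. Moreover $R_u$ is transitive on $Y$, by Lemmas~\ref{branch} and~\ref{frattini} applied to $N=\phi_u(R_u)$.

Suppose that $\sigma$ fixes both $x$ and $\tau x$, where $x\in G/M$ and $\tau\in R_u\subseteq Q_w$. Then $\tau x=\sigma^{-1}\tau\sigma x\in Q_ux$. So the fixed points of $\sigma$ in one $R_u$-orbit lie in a single fiber of the equivariant map from that orbit onto $Y$. They make up at most $1/|Y|$ of the orbit.
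\end{proof}

For an open subgroup $M$ with $M\Gamma=G$, let $\pi:X_M\to\PP^1$ be the cover whose function field is the fixed field of $M$. It is geometrically irreducible over $k$, of degree $[G:M]$. If a vertex $u$ specializes to $\beta$, then $G_{\alpha,\infty}|_u$ is a decomposition group above $t=\beta$. Proposition~\ref{locate} therefore has the following meaning.

\begin{cor}\label{lift}
Let $m$ be large, let $n\ge m$, and let $\alpha\in E_n$. Then there are an integer $s\ge n-m$, a point $\beta\in f^{-s}(\alpha)$ of degree $d^s$ over $k$, and a proper $m$-full subgroup $M\supseteq G(m+1)$, such that $\beta$ lifts to $X_M(k(\beta))$.
\end{cor}

\section{Wild ramification along backward orbits}\label{wild}

\subsection{Differentials}
Let $F$ be a complete discretely valued field of characteristic $0$, with perfect residue field of characteristic $p$. Normalize its valuation by $v(p)=1$. For a finite extension $L/F$, let $D(L)$ be the valuation of the different. By \cite[Chapter~III]{Ser}, we can write $\cO_L=\cO_F[\theta]$, the module $\Omega_{\cO_L/\cO_F}$ is generated by $\dd\theta$ and has the different as annihilator, and
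\begin{equation}\label{diff}
D(L')-D(L)\le1+\log_p[L':L]\qquad\text{for }L\subseteq L'.
\end{equation}

For $z\in\cO_L$, let $\ell(z)$ be the valuation of the annihilator of $\dd z$. It does not depend on $L$, because $\cO_{L'}\otimes\Omega_{\cO_L/\cO_F}\to\Omega_{\cO_{L'}/\cO_F}$ is injective \cite[\S2]{Fon}. Enlarging $F$ can only decrease $\ell$. We extend $\ell$ to $\PP^1(\overline F)$ by $\ell(z)=\ell(1/z)$, and we set
\[\kappa(z)=D(F(z))-\ell(z)\ge0.\]
Thus $\kappa(z)$ measures how far $\dd z$ is from being a generator.

\begin{lemma}\label{higher}
Let $z$ be integral, and write $\cO_{F(z)}=\cO_F[\theta]$ and $z=b(\theta)$ with $b\in\cO_F[x]$. Then $v(b^{(i)}(\theta))\ge\lfloor\kappa(z)\rfloor$ for all $i\ge1$.
\end{lemma}
\begin{proof}
Let $\Psi$ be the minimal polynomial of $\theta$. We have $\kappa(z)=\min\{v(b'(\theta)),v(\Psi'(\theta))\}$, so the ideal $(\Psi,p^{\lfloor\kappa(z)\rfloor})$ of $\cO_F[x]$ contains $\Psi'$ and $b'$. It is therefore stable under differentiation and contains every $b^{(i)}$ with $i\ge1$.
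\end{proof}

For $f\in F(x)$, let $\lambda(z)$ be the valuation of the spherical derivative of $f$ at $z$. That is, $\lambda(z)=v(f'(z))$ after inverting the source and target coordinates as needed to make $z$ and $f(z)$ integral.

\begin{lemma}\label{step}
Let $f\in F(x)$ have degree $d\ge1$. There is a constant $c_0$, and for all $\eps,T>0$ there is a constant $\kappa_0$, such that every $z$ with $\ell(f(z))>c_0$ satisfies
\begin{align}
\ell(z)&=\ell(f(z))+\lambda(z),\label{ellstep}\\
\kappa(z)&\le\max\big\{\kappa_0,\ \kappa(f(z))+\eps-\min(\lambda(z),T)\big\}.\label{kappastep}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $z$ and $w=f(z)$ are integral. Write $f=U/V$ with $U,V\in\cO_F[x]$ coprime, and let $c_0$ be the valuation of the resultant of their degree $d$ homogenizations. Then $v(V(z))\le c_0$. Differentiating $V(z)w=U(z)$ gives
\[V(z)\,\dd w=\big(U'(z)-wV'(z)\big)\,\dd z.\]
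The coefficient on the right is $V(z)f'(z)$ and the left side is nonzero. Comparing annihilators gives \eqref{ellstep}.

Put $\delta=D(F(z))-D(F(w))$, so that $\kappa(z)=\kappa(w)+\delta-\lambda(z)$. If $\lambda(z)\ge T+1+\log_pd$, then \eqref{kappastep} follows from \eqref{diff}. Otherwise the derivative of $U-wV$ at $z$ has valuation at most $c_1=c_0+T+1+\log_pd$. Hence $v(\sigma z-z)\le c_1$ for each $F(w)$-embedding $\sigma\neq1$ of $F(z)$.

Use the notation of Lemma~\ref{higher}, and put $r=\lfloor\kappa(z)\rfloor$ and $\delta_\sigma=v(\sigma\theta-\theta)$. The coefficient $b^{(i)}(\theta)/i!$ has valuation at least $\max(r-i,0)$. Taylor's formula then gives
\[c_1\ge v(\sigma z-z)\ge\min_{i\ge1}\big(\max(r-i,0)+i\delta_\sigma\big)\ge r\min(\delta_\sigma,1).\]
If $r>\max(c_1,dc_1/\eps)$, it follows that $\delta=\sum_{\sigma\ne1}\delta_\sigma\le\eps$. This proves \eqref{kappastep}.
\end{proof}

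In particular, an element of $\PGL_2(F)$ changes $\ell$ by a bounded amount, and an element of $\PGL_2(\cO_F)$ preserves $\ell$.

\subsection{A wild place}
We return to our PCF map. Let $\mu_v$ be its equilibrium measure at a place $v$ of $k$. By the dynamical Mahler formula \cite{PST,CLT}, the sum over all places of $\int\log|f'|_v\,d\mu_v$, with the usual weights, is the canonical height of the divisor of $f'$. This divisor is $\mathrm{Crit}(f)-2f^*(\infty)+2(\infty)$, and it has height $0$ because $f$ is PCF. The integrals are the Lyapunov exponents of $f$, and the archimedean ones are at least $\frac12\log d$. We may therefore fix a finite place $v$, above a prime $p$, with negative exponent. Writing $F=k_v$ and $\mu=\mu_v$, we have
\[\int\lambda\,d\mu>0.\]
Here $\mu$ is an invariant ergodic probability measure on the Berkovich line over $\CC_p$, supported on the Julia set; see \cite{BR,FRL1}. Fix $\eps,T>0$ such that the bounded continuous function $\psi=\min(\lambda,T)-\eps$ also has positive integral.

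The first half of the next proof recovers a part of \cite[Th\'eor\`eme~B]{FRL2}.

\begin{lemma}\label{periodic}
Some iterate of $f$ fixes a type II point at which its reduction is inseparable.
\end{lemma}
\begin{proof}
The Birkhoff sums of $\psi$ tend to $+\infty$ almost everywhere. There is a radius $r_0$ such that $f$ multiplies the chordal distance from any classical point $z$ by at most $p^{-\psi(z)}$, within distance $r_0$ of $z$. So a classical point whose Birkhoff sums are bounded below lies in the Fatou set. Hence $\mu$ is carried by the set $\HH$ of nonclassical points, which is complete and separable for the hyperbolic metric.

Let $\rho$ be the hyperbolic distance to the Gauss point, and put $\delta=\lambda+\rho-\rho\circ f$. This function on $\HH$ is continuous for that metric, and it is unaffected by changes of coordinate on the source and target. Moving a type II point and its image to the Gauss point shows that $\delta\ge0$, with strict inequality at a type II point exactly when the reduction there is inseparable. Consequently $f$ multiplies the lengths of paths in the open set $\{\delta>0\}$ by at least $p$. If $\delta$ vanished almost everywhere, then $\rho\circ f^n$ would tend to $\infty$ almost everywhere, contrary to Poincar\'e recurrence.

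Thus there is a hyperbolic ball $B$ of positive measure, of radius $r$ say, such that $\delta>0$ on the concentric ball of radius $4r$. By recurrence there are $\xi_0,\xi_1\in B$ and $n\geq1$ with $f^n(\xi_1)=\xi_0$. Inductively, lift the segment $[\xi_{i-1},\xi_i]$ under $f^n$ to a segment $[\xi_i,\xi_{i+1}]$. Lifting never increases length, and it at least halves length as long as the lift stays in $\{\delta>0\}$. So all these segments stay within $3r$ of the center of $B$, and the $\xi_i$ converge to a fixed point $\zeta$ of $f^n$ with $\delta(\zeta)>0$. The local degree at $\zeta$ is at least $p$, so $\zeta$ is of type II by a result of Rivera-Letelier \cite[Chapter~10]{BR}. The reduction of $f$ at $\zeta$ is inseparable, and hence so is that of $f^n$.
\end{proof}

Recall that a point is \emph{exceptional} if its backward orbit is finite.

\begin{lemma}\label{start}
If $a\in\PP^1(F)$ is not exceptional, then $\ell$ is unbounded on the backward orbit of $a$.
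\end{lemma}
\begin{proof}
We are free to enlarge $F$, to change coordinates, and to replace $a$ by an iterated preimage. By Lemma~\ref{periodic}, we may thus assume that $F$ has algebraically closed residue field, that $a=0\notin P$, and that an iterate $g$ of $f$ has nonconstant inseparable reduction $\bar g$. Let $\varpi$ be a uniformizer of $F$, and put $\eps_j=v(\varpi)/(2\deg g^j)$. For each residue class, fix a coordinate in $\PGL_2(\cO_F)$ identifying it with the open unit disk, using $x$ for the class of $0$. We write every point in the coordinate of its class.

\emph{Step 1.} Suppose that $\bar g^j$ maps one class to another with multiplicity $q$, and that $w$ lies in the second class, with $v(w)<\eps_j$. We claim that $w$ has exactly $q$ preimages $z$ under $g^j$ in the first class with $v(z)=v(w)/q$, and that for each such $z$, at least $p^j$ of them, $z'$, satisfy $v(z'-z)\ge\eps_j$.

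Write $g^j=U/V$ in lowest terms in these coordinates, with
\[U\equiv C(x)A(x^{p^j}),\qquad V\equiv C(x)B(x^{p^j})\pmod\varpi,\]
where $\bar C\ne0$, $\bar B(0)\ne0$, and $\bar A(x^{p^j})$ vanishes to order $q$ at $0$. Let $i_0$ be the order of $\bar C$ at $0$. The Newton polygon of $U-wV$ has a side from $(i_0,v(w))$ to $(i_0+q,0)$, which gives the first assertion.

For such a root $z$ we have $v(C(z))=i_0v(z)<v(\varpi)/2$. Hence $(A-wB)(z^{p^j})$ has valuation greater than $v(\varpi)/2$. Since $(z+y)^{p^j}\equiv z^{p^j}+y^{p^j}\pmod\varpi$, the same is true of the coefficients of $y^i$ in $(U-wV)(z+y)$ for $i<p^j$. Some coefficient is a unit, so at least $p^j$ roots satisfy $v(y)\ge\eps_j$. As $\eps_j>v(z)$, the claim follows.

\emph{Step 2.} We claim that some iterated preimage $z_0$ of $0$ has $v(z_0)<\eps_1$. Suppose not. Given $n$, choose a class that $\bar g^n$ maps to the class of $0$. Let $\nu(r)$ be the Gauss valuation of $g^n$ for the disk $v(x)\ge r$ in that class. Then $\nu(0)=0$, and the initial slope of $\nu$ is at least $p^n$. The slope can decrease only at the valuation of a zero of $g^n$, so $\nu(\eps_1)\ge\eps_1p^n$. A generic $z$ with $v(z)=\eps_1$ therefore satisfies
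\[v(g^n(z))\ge\eps_1p^n,\qquad v\big((g^n)'(z)\big)\ge\eps_1p^n-\eps_1.\]
Now $0\notin P$, and $g$ is Lipschitz for the chordal metric. For $n$ large, each $g^i(z)$ with $i<n$ is thus at distance at least $p^{-O(n)}$ from the critical points of $g$. The chain rule gives $v((g^n)'(z))=O(n^2)$, a contradiction.

\emph{Step 3.} By Step 1, there are points $z_n$ with $g(z_n)=z_{n-1}$ and $v(z_n)=v(z_{n-1})/q_n$, where $q_n\ge p$. Moreover the fields $L_n=F(z_n)$ satisfy $[L_n:L_{n-1}]\le q_n$. They are totally ramified over $F$. So the orders $r_n$ of $z_n$ in $L_n$ are positive integers with
\[r_n=r_{n-1}[L_n:L_{n-1}]/q_n.\]
Hence for $n$ large, $r_n=r$ is constant and $[L_n:L_{n-1}]=q_n$. Write $z_n=b(\theta)$, where $\theta$ is a uniformizer of $L_n$ and $b\in\cO_F[x]$. Since $v(z_n)<v(\varpi)$, the coefficient of $x^r$ in $b$ is a unit. So $b^{(r)}(\theta)/r!$ is a unit, and $\kappa(z_n)\le v(r!)+1$ by Lemma~\ref{higher}.

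It remains to show that $D(L_n)\to\infty$. Fix $j$ with $p^j>r$, and apply Step 1 to $w=z_{n-j}$ with $n$ large. Here $q=[L_n:L_{n-j}]$, so the $q$ preimages are the conjugates of $z_n$ over $L_{n-j}$. There are thus distinct conjugates $\theta_0,\dots,\theta_r$ of $\theta$ over $L_{n-j}$ with $v(b(\theta_i)-z_n)\ge\eps_j$. The divided difference
\[\sum_{i=0}^r\frac{b(\theta_i)-z_n}{\prod_{l\ne i}(\theta_i-\theta_l)}\]
is congruent to the coefficient of $x^r$ in $b$ modulo the maximal ideal, so it is a unit. Some denominator therefore has valuation at least $\eps_j$. Each denominator divides the different of $L_n/L_{n-j}$, so $D(L_n)\ge D(L_{n-j})+\eps_j$.
\end{proof}

\subsection{Random backward orbits}
Since $f$ is not special, it has at most one exceptional point. If there is none, let $W$ be the whole Berkovich line.

If there is one, we conjugate over $k$ so that $f$ is a polynomial. No finite critical point escapes, so Przytycki's formula (see \cite{FRL2}) gives $\int\lambda\,d\mu=v(d)$, and hence $p\mid d$. There is a convergent B\"ottcher coordinate $\omega=x^{-1}+\cdots\in F[[x^{-1}]]$ such that $\omega\circ f$ is a constant multiple of $\omega^d$; see \cite{SS}. After rescaling $x$ over $k$, its coefficients are integral, so that $\ell(\omega(z))=\ell(z)$ for $v(z)<0$. Choose a small open disk $\mathcal V$ about $\infty$, with $f(\mathcal V)\subseteq\mathcal V$ and with these properties valid on $f^{-1}(\mathcal V)$. Let $W$ be its complement.

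In both cases $W$ is compact, $f^{-1}(W)\subseteq W$, and $\mu(W)=1$. Given $z_0\in W$, choose $z_1,z_2,\dots$ at random, with $z_i$ uniform among the $d$ preimages of $z_{i-1}$ counted with multiplicity. Put $\Sigma_n=\psi(z_1)+\dots+\psi(z_n)$. Then
\begin{equation}\label{mean}
\frac1n\,\EE(\Sigma_n)\longrightarrow\int\psi\,d\mu>0\qquad\text{uniformly for }z_0\in W.
\end{equation}
Indeed, any weak limit $\nu$ of the averaged distributions of $z_1,\dots,z_n$, with $z_0$ allowed to vary with $n$, is a probability measure on $W$ with $f^*\nu=d\cdot\nu$. By \cite[Th\'eor\`eme~A]{FRL1}, the normalized iterated pullbacks of a probability measure that does not charge exceptional points converge to $\mu$. Hence $\nu=\mu$.

\begin{prop}\label{tight}
There are constants $\eta,c,C,\kappa_1>0$ such that, for every $\alpha$ and every $s\ge C\log(2+h(\alpha))$, at least $\eta d^s$ points $\beta\in f^{-s}(\alpha)$ satisfy
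\[\ell(\beta)\ge cs\qquad\text{and}\qquad\kappa(\beta)\le\kappa_1.\]
\end{prop}
\begin{proof}
By \eqref{mean}, there is an $n_1$ with $\EE(\Sigma_{n_1})\ge1$ for all $z_0\in W$. As $\psi$ is bounded, $\sup_{z_0}\EE(e^{-\tau\Sigma_{n_1}})<1$ for some small $\tau>0$. The Markov property then gives a $c>0$ with $\EE(e^{-\tau(\Sigma_j-\Sigma_i)})=O(e^{-3c\tau(j-i)})$ for $i\le j$. By Markov's inequality and summation of two geometric series, there is a constant $A$ such that, for every $n$ and $z_0\in W$, with probability at least $1/2$ we have
\[\Sigma_i\ge2ci-A\quad\text{and}\quad\Sigma_n-\Sigma_i\ge-A\qquad\text{for all }0\le i\le n.\]
Suppose that this holds and that $z_0$ is algebraic with $\ell(z_0)>A+c_0$. By induction, Lemma~\ref{step} applies at every step, and it gives
\begin{equation}\label{walk}
\ell(z_n)\ge2cn,\qquad\kappa(z_n)\le A+\max\{\kappa_0,\ \kappa(z_0)-2cn\}.
\end{equation}

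We claim that there is an $\eta>0$ such that, for every $\alpha$ and a suitable $n_0=O(\log(2+h(\alpha)))$, at least $2\eta d^{n_0}$ points $z_0\in f^{-n_0}(\alpha)$ lie in $W$ and satisfy $\ell(z_0)>A+c_0$. These points have $\kappa(z_0)\le1+n_0\log_pd$ by \eqref{diff}. So the proposition follows from the claim and \eqref{walk} with $n=s-n_0$. Since $\PP^1(F)$ is compact, it suffices to prove the claim for $\alpha$ near a given $a\in\PP^1(F)$.

Suppose that $a$ is not exceptional. All but finitely many of its iterated preimages lie in $W$, so Lemma~\ref{start} gives $n_0$ and $b\in W\cap f^{-n_0}(a)$ with $\ell(b)>A+c_0$. For $\alpha$ near $a$, some $z_0\in f^{-n_0}(\alpha)$ is near $b$. These points have bounded degree over $F$, so they lie in one finite extension, on which $\ell$ is locally constant. The claim holds near $a$ with $2\eta=d^{-n_0}$.

Suppose that $a=\infty$ is exceptional. Let $n_0$ be least with $f^{-n_0}(\alpha)\not\subseteq\mathcal V$. Then $d^{n_0}=O(1+h(\alpha))$, and $n_0\to\infty$ as $\alpha\to\infty$. The set $f^{-n_0}(\alpha)$ lies in $f^{-1}(\mathcal V)\smallsetminus\mathcal V$, where $v(\omega)$ is bounded, and $\omega$ maps it onto a coset of the group of $d^{n_0}$-th roots of unity. A root of unity $\zeta$ of order $p^{n_0}$ has $\ell(\zeta)=n_0-O(1)$ \cite[\S2]{Fon}. Since $\dd(\zeta y)=\zeta\,\dd y+y\,\dd\zeta$, for each $y$ in the coset one of $\ell(y)$ and $\ell(\zeta y)$ is at least $n_0-O(1)$. The claim holds near $\infty$ with $2\eta=1/2$.
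\end{proof}

\section{Proof of Theorem~\ref{level}}\label{prooflevel}

\subsection{Lifting iterated preimages}
Let $X=X_M$ have degree $\Delta$, and let $X^{\mathrm{an}}$ be its Berkovich curve over $\CC_p$. A point $y\in X^{\mathrm{an}}\smallsetminus X(\kbar)$ defines a valuation $v_y$ on $k(X)$. Let $\partial$ be differentiation with respect to whichever of $t$ and $1/t$ is integral at $y$. (If both are, the two choices differ by a unit.) We call $y$ \emph{$\Lambda$-bounded} if
\[v_y(\partial\varphi)\ge v_y(\varphi)-\Lambda\qquad\text{for all }\varphi\in k(X).\]
The next lemma says that such points are rare. Its proof uses Dwork's idea of expanding functions on a generic disk.

\begin{lemma}\label{rare}
Let $\Lambda,\eps>0$. For $m$ large, every proper open $m$-full subgroup $M$, and every $\xi\in W\smallsetminus\PP^1(\kbar)$, at most $\eps\Delta$ points of $X_M^{\mathrm{an}}$ above $\xi$, counted with multiplicity, are $\Lambda$-bounded.
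\end{lemma}
\begin{proof}
By \eqref{mean}, there is a $j$ such that each $\xi\in W$ has a preimage under $f^j$ at which the spherical derivative of $f^j$ has valuation greater than $\Lambda+2$. Choose $m$ as in Proposition~\ref{fixed} for $j$ and $\eps$.

Embed $K_\infty$ over $k(t)$ in an algebraic closure of the completed residue field of $\xi$, and write $v$ for the resulting valuation. The derivation $\partial$ extends to $K_\infty$ and commutes with $G$. The points above $\xi$, with multiplicity, correspond to the cosets $\sigma M$, by restricting $v$ to $\sigma(k(X))$. Let $\mathcal A$ be the set of $\varphi\in K_\infty$ for which $v(\partial^n\varphi)+n\Lambda$ is bounded below as $n$ varies. It is a ring, and it contains $\sigma(k(X))$ for every coset that gives a $\Lambda$-bounded point. We may assume that there is such a coset. Then $\mathcal A$ contains $k(t)$, so it is a field.

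For $0\ne\varphi\in\mathcal A$, the series $\sum_n(\partial^n\varphi)Z^n/n!$ converges for $v(Z)\ge\Lambda+2$. So does its inverse, which is the series of $1/\varphi$. It therefore has no zeros there, and so $v(\partial\varphi)>v(\varphi)-\Lambda-2$. On the other hand, the choice of $j$ gives a vertex $u$ of level $j$ and a $\varphi\in\{u,1/u\}$ with $v(\varphi)\ge0$ and $v(\partial\varphi)<-\Lambda-2$. Thus $u\notin\mathcal A$.

Some element of $\Gal(K_\infty/\mathcal A)$ therefore lies outside $G(j)$. It fixes every coset that gives a $\Lambda$-bounded point, and Proposition~\ref{fixed} applies.
\end{proof}

\begin{prop}\label{height}
For $m$ large and every proper open $m$-full subgroup $M$, there is a constant $C_M$ with the following property. If $\beta\in f^{-s}(\alpha)$ has degree $d^s$ over $k$ and lifts to $X_M(k(\beta))$, then $s\le C_M\log(2+h(\alpha))$.
\end{prop}
\begin{proof}
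Take $\eta$ and $\kappa_1$ from Proposition~\ref{tight}, and take $m$ from Lemma~\ref{rare} for $\Lambda=\kappa_1+1$ and $\eps=\eta/2$. Suppose that there are $\alpha_i,s_i,\beta_i$ as in the statement, with lifts $\gamma_i\in X(k(\beta_i))$, such that $s_i/\log(2+h(\alpha_i))\to\infty$. Then the degree of $\gamma_i$ tends to infinity and $\hat h(\pi(\gamma_i))=d^{-s_i}\hat h(\alpha_i)$ tends to $0$. By the equidistribution theorem for small points \cite{CL,Yuan}, applied to the height $\hat h\circ\pi$, the Galois orbits of the $\gamma_i$ converge on $X^{\mathrm{an}}$ to $\mu_X=\pi^*\mu/\Delta$.

The orbit of $\gamma_i$ maps bijectively onto $f^{-s_i}(\alpha_i)$. Restrict its uniform probability measure to the points above those given by Proposition~\ref{tight}, and let $\nu$ be a weak limit of these restrictions. Then $\nu\le\mu_X$, and $\nu$ has mass at least $\eta$. We will show that every $y\notin X(\kbar)$ in the support of $\nu$ is $\Lambda$-bounded. Since $\mu$ is carried by $W\smallsetminus\PP^1(\kbar)$, Lemma~\ref{rare} then shows that this support has $\mu_X$-measure at most $\eta/2$, a contradiction.

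The point $y$ is the limit of a sequence of points $\gamma\in X(F(\beta))$, where $\beta=\pi(\gamma)$ satisfies $\kappa(\beta)\le\kappa_1$ and $\ell(\beta)\to\infty$. We may assume that the same $\tau\in\{t,1/t\}$ is integral at all of them. Let $\varphi\in k(X)$ be nonconstant. Multiplying by a power of $p$, we may assume $0<v_y(\varphi)\le1$. Let $\Phi(\varphi,\tau)=0$ be an irreducible relation with coefficients in $\cO_k$. Its partial derivatives give nonzero functions $\Phi_1,\Phi_2\in k(X)$ with $\partial\varphi=-\Phi_2/\Phi_1$. Far along the sequence $\varphi(\gamma)$ is integral, and
\[\Phi_1(\gamma)\,\dd\big(\varphi(\gamma)\big)=-\Phi_2(\gamma)\,\dd\big(\tau(\gamma)\big).\]
The right side is eventually nonzero, since $v(\Phi_2(\gamma))$ converges while $\ell(\beta)\to\infty$. Comparing annihilators gives
\[v\big((\partial\varphi)(\gamma)\big)=\ell(\beta)-\ell(\varphi(\gamma))\ge\ell(\beta)-D(F(\beta))\ge-\kappa_1.\]
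In the limit, $v_y(\partial\varphi)\ge-\kappa_1\ge v_y(\varphi)-\Lambda$.
\end{proof}

\subsection{The bound on the level}

\begin{proof}[Proof of Theorem~\ref{level}]
Fix $m$ large enough for Corollary~\ref{lift} and Proposition~\ref{height}. If $\alpha\in E_n$ with $n\ge m$, they give $n-m\le C_M\log(2+h(\alpha))$, where $M$ is one of the finitely many subgroups containing $G(m+1)$. Hence $n<C\log(2+h(\alpha))$ for a suitable $C=C(f,k)$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{small}}\label{proofmain}

\subsection{Preliminary results}
For a number field $L$, put $\rd(L)=|\disc L|^{1/[L:\QQ]}$. The following lemma refines Silverman's inequality between discriminants and heights \cite{Sil}. The factor $1/\Delta$ is what we gain from the cover.

\begin{lemma}\label{disc}
Let $\pi:X\to\PP^1$ be a geometrically irreducible cover of degree $\Delta$ over $k$. Let $\gamma\in X(\kbar)$ have degree $N$ over $k$, with $N$ large in terms of $X$, and put $\beta=\pi(\gamma)$. Then
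\[\log\rd(k(\gamma))\le\frac{4dN}{\Delta}\,\hat h(\beta)+O_X\big(\hat h(\beta)+\log N\big).\]
\end{lemma}
\begin{proof}
If the coordinates of a projective point $\mathbf x$ span $L=k(\gamma)$ over $k$, then
\begin{equation}\label{span}
\log\rd(L)\le2h(\mathbf x)+\log N+\log\rd(k).
\end{equation}
To see this, discard coordinates until they form a basis $x_1,\dots,x_N$, and let $\mathfrak a$ be the fractional ideal they generate. The nonzero number $\det(\sigma x_i)^2$ lies in $N_{L/k}(\mathfrak a)^2\mathfrak d_{L/k}$, where $\mathfrak d_{L/k}$ is the relative discriminant. Bounding its archimedean absolute values by Hadamard's inequality gives \eqref{span}.

The ring $\bigoplus_DH^0(X,\pi^*\cO(D))$ is a finite module over $\bigoplus_DH^0(\PP^1,\cO(D))$. So there are $y_1,\dots,y_a\in k(X)$, integral over $k[t]$, such that for every $D$ the functions $y_it^b$ with $b\le D$ span a space containing $H^0(X,D\pi^*(\infty))$. Let $r$ be least with $d^r\ge2N/\Delta$, and put $D=d^r-1$. For $N$ large we have $\beta\ne\infty$ and $D\Delta-N>2g(X)-2$. By the Riemann--Roch theorem, the values $y_i(\gamma)\beta^b$ with $b\le D$ span $L$.

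Write $f^i=[U_i:V_i]$ in homogeneous form. The products
\[\prod_{i=0}^{r-1}U_i^{\,b_i}V_i^{\,d-1-b_i}\qquad(0\le b_i<d)\]
span the forms of degree $d^r-1$. This follows by induction from $f_*\cO(d-1)\cong\cO^{\oplus d}$, which holds because $f_*\cO(-1)$ has no cohomology. Let $\mathbf x$ consist of the values of these products at $(\beta,1)$, multiplied by the $y_i(\gamma)$. Its coordinates span $L$, and
\begin{align*}
h(\mathbf x)&=h\big(y_1(\gamma):\dots:y_a(\gamma)\big)+(d-1)\sum_{i<r}h(f^i(\beta))\\
&\le d^r\hat h(\beta)+O_X\big(\hat h(\beta)+r+1\big).
\end{align*}
Since $d^r\le2dN/\Delta$, the lemma follows from \eqref{span}.
\end{proof}

\begin{lemma}\label{faltings}
For $m$ large, the set $E_m\smallsetminus E_n$ is finite for every $n\ge m$.
\end{lemma}
\begin{proof}
Let $M$ be proper, open, and $m$-full, of index $\Delta$. Let $\sigma_b\in\Gamma$ generate an inertia group above $b\in P$. Then $\sigma_b^a\notin G(j_1)$ for $0<a<e_b$. Given $\eps>0$, Proposition~\ref{fixed} shows for $m$ large that $\sigma_b$ has at most $(1/e_b+\eps e_b)\Delta$ cycles on $G/M$. Hence
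\[2g(X_M)-2\ge\Big(\chi-\eps\sum_be_b\Big)\Delta,\]
which is positive for small $\eps$ by \eqref{chi}. Each $\alpha\in E_m\smallsetminus E_n$ lifts to $X_M(k)$ for one of the finitely many such $M$ containing $G(n)$, namely $M=G_{\alpha,\infty}G(n)$. Faltings's theorem finishes the proof.
\end{proof}

\subsection{Proof of the main theorems}\label{mainproofs}

\begin{proof}[Proof of Theorem~\ref{small}]
Take $m$ as in Lemma~\ref{faltings}. It then suffices to treat $\alpha\in E_n$, where $n$ may depend on $j$ and $\eps$. Let $\eps'>0$. Choose $m'$ large enough for Corollary~\ref{lift} and Proposition~\ref{height}, and so large that every proper $m'$-full subgroup has index at least $4d/\eps'$.

For $\alpha\in E_n$ with $n$ large, Corollary~\ref{lift} gives $s\ge n-m'$ and a point $\beta\in f^{-s}(\alpha)$ of degree $N=d^s$ that lifts to $X_M(k(\beta))$. Here $M$ lies in a finite set independent of $n$. We have $N\hat h(\beta)=\hat h(\alpha)$, and $s=O(\log(2+h(\alpha)))$ by Proposition~\ref{height}. So Lemma~\ref{disc} gives
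\[\log\rd(k(\beta))\le\eps'\hat h(\alpha)+O\big(d^{m'-n}\hat h(\alpha)+\log(2+h(\alpha))\big),\]
with an implied constant independent of $n$. If $n$ is large enough, then $s\ge j$ and the right side is at most $2\eps'h(\alpha)$ for all but finitely many $\alpha$.

The field $K_{\alpha,j}$ is the compositum of the $d^j$ conjugates of the subfield $k(f^{s-j}(\beta))$ of $k(\beta)$. The root discriminant does not decrease in extensions, and it is submultiplicative in composita. Therefore $\log\rd(K_{\alpha,j})\le2d^j\eps'h(\alpha)$. The degree of $K_{\alpha,j}$ is bounded and $\eps'$ is arbitrary, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $m$ as in Theorem~\ref{small}, and let $Y$ be the curve over $k_{j_1}$ with function field $K_{j_1}$. It has genus at least $2$ by \eqref{chi}. Each $\alpha$ lifts to a point of $Y(L)$, where $L=K_{\alpha,j_1}$ has bounded degree. Fix $\eps>0$. Apart from finitely many exceptions, the points counted by $\cN(E_m,B)$ have $|\disc L|\le B^\eps$. Below, $C$ denotes various constants independent of $\eps$.

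The number of such fields $L$ is $O(B^{C\eps})$ \cite{Sch}. By Dimitrov, Gao, and Habegger \cite[Theorem~1.1]{DGH}, we have $|Y(L)|\le C^{1+\rho}$, where $\rho$ is the rank over $L$ of the Jacobian $J_Y$. Since $J_Y$ is fixed, a $2$-descent bounds $\rho$ by a constant times $1+\log|\mathrm{Cl}(L')|$, where $L'=L(J_Y[2])$. The class number of $L'$ is $O(|\disc L|^C)$, so $|Y(L)|=O(B^{C\eps})$. Summing over $L$ gives $\cN(E_m,B)=O_\eps(B^{C\eps})$.
\end{proof}

For a finite Galois-stable set $S\subseteq\PP^1(\kbar)$ and $x\in\PP^1(k)\smallsetminus S$, put
\[n_S(x)=\frac1{[k:\QQ]}\sum_{\mathfrak p}\log N\mathfrak p,\]
summing over the primes of $k$ at which $x$ meets $S$. The $abc$ conjecture for $k$ asserts that $(1-\eps)h(x)\le n_{\{0,1,\infty\}}(x)+O_\eps(1)$ for every $\eps>0$.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The virtually pronilpotent case was treated after Lemma~\ref{frattini}. Assume the $abc$ conjecture. Following Elkies \cite{Elk}, choose a Belyi map $\varphi\in\QQ(x)$ that sends $P$ into $\{0,1,\infty\}$. The set $\varphi^{-1}\{0,1,\infty\}$ has $\deg\varphi+2$ elements, and those outside $P$ contribute at most $(\deg\varphi+2-|P|)h(\alpha)+O(1)$ to $n_{\{0,1,\infty\}}(\varphi(\alpha))$. Applying the conjecture to $\varphi(\alpha)$ gives
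\[\big(|P|-2-\chi/2\big)h(\alpha)\le n_P(\alpha)+O(1).\]

Outside a fixed finite set of primes, if $\alpha$ meets $b\in P$ at $\mathfrak p$ with multiplicity not divisible by $e_b$, then $\mathfrak p$ ramifies in $K_{\alpha,j_1}$ \cite{Bec}. Hence
\[n_P(\alpha)\le\sum_{b\in P}\frac{h(\alpha)}{e_b}+\log|\disc K_{\alpha,j_1}|+O(1).\]
Together these give
\begin{equation}\label{szpiro}
\frac\chi2\,h(\alpha)\le\log|\disc K_{\alpha,j_1}|+O(1).
\end{equation}
By Theorem~\ref{small}, some $E_m$ is therefore finite. The sets $E_n$ decrease and have empty intersection, so one of them is empty.
\end{proof}

\subsection{Other consequences}
From here on, $f$ is allowed to be special.

\begin{proof}[Proof of Corollary~\ref{count}]
If $\alpha$ lifts to a $k$-point of a nontrivial subcover of the tower, then $G_{\alpha,\infty}\ne G_\infty$. A cover $\PP^1\to\PP^1$ of degree $e$ takes $\asymp B^{2/e}$ values of height at most $B$ at $k$-points, which gives the lower bound.

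For the upper bound, take $m$ as in Theorem~\ref{main}(a). The set $E_0\smallsetminus E_m$ is covered by the images of the $k$-points of the finitely many nontrivial subcovers of $K_m/k(t)$. A subcover isomorphic to $\PP^1$ has degree at least $e$ and contributes $O(B^{2/e})$. Any other contributes at most a power of $\log B$, by the theorems of Mordell--Weil and Faltings.
\end{proof}

In \cite[Section~5]{BGJT} it is asked whether the Frattini subgroup of $G_\infty$ has finite index for PCF polynomials $x^d+c$ with $d$ not a prime power. For $c\neq0$ the answer is no, by the following result. It also shows that the Frattini method cannot go much beyond $p$-groups.

\begin{prop}\label{notopen}
If $f$ is not special and the Frattini subgroup of $G_\infty$ is open, then $\Gamma$ is virtually pro-$p$ for some prime $p$. If in addition $f$ is a polynomial, then $d$ is a power of $p$.
\end{prop}
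\begin{proof}
Frattini subgroups are pronilpotent, so some $\Gamma(n)$ is the product of its Sylow subgroups, each of which is normal in $\Gamma$. If two were nontrivial, then $\Gamma$ would embed in the product of two proper quotients of itself. This contradicts Lemma~\ref{branch}(a) and (b). For a polynomial, the inertia group at $\infty$ is $\prod_{q\mid d}\ZZ_q$, which gives the last assertion.
\end{proof}

\section{Further questions}\label{further}

Question~\ref{q} remains open unconditionally, although by Theorem~\ref{main} a negative answer would disprove the $abc$ conjecture for $k$. The constant in \eqref{szpiro} plays no role in our proof. By Theorem~\ref{small}, any inequality
\[h(\alpha)\le C\log|\disc K_{\alpha,j}|+C,\]
for a single $j$ and an arbitrary $C$, would give a positive answer for $f$. It would be interesting to find classes of maps, such as $x^d+c$ for general $d$, in which a local obstruction can take the place of this inequality.

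Our proofs use compactness and Faltings's theorem, and they give no explicit constants. An effective form of Theorem~\ref{level} would reduce the equality $G_{\alpha,\infty}=G_\infty$ to an explicit finite computation, for every PCF map and every base point.

\end{document}
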